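\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[geometric and supercritical conditions]{Geometric and supercritical regularity conditions for axially symmetric Navier-Stokes equations with large swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classifications: 35Q30, 35B07, 35B65.}

\begin{abstract}
Let $v$ be an axially symmetric solution of the three-dimensional Navier-Stokes equations, with vorticity $\om$ and with $rv_\theta$ bounded but of any size. We show that two things happen in every neighborhood of a singular point, whatever the rate of blow up. First, $\om_\theta$ is positive below and negative above on some vertical line, as in a head-on collision of vortex rings. Second, there are points where $R=r^2|\om|$ is arbitrarily large while the vorticity is azimuthal and the velocity is meridional, up to an angle of order $\sqrt{\ln R/R}$. In particular $v$ is regular wherever $\om_\theta$ keeps its sign, or the vorticity avoids a thin cone around the azimuthal direction.

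We also prove regularity under a bound on the angular velocity $v_\theta/r$, or on its vertical derivative alone, which exceeds the scaling invariant rate by a power of a double logarithm. No decay or smallness of $rv_\theta$ is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Navier-Stokes equations
\begin{equation}\label{NS}
\pd_t v+(v\cdot\nab)v-\Delta v+\nab p=0,\qquad \Div v=0
\end{equation}
in $\R^3$. In cylindrical coordinates $r,\theta,x_3$, a solution $v=v_re_r+v_\theta e_\theta+v_3e_3$ is axially symmetric if its three components do not depend on $\theta$. Write $b=v_re_r+v_3e_3$ for the meridional part and $\G=rv_\theta$. The vorticity has components
\[
\om_r=-\frac{\pd_3\G}{r},\qquad \om_\theta=\pd_3v_r-\pd_rv_3,\qquad \om_3=\frac{\pd_r\G}{r}.
\]
Put
\[
\Om=\frac{\om_\theta}{r},\qquad \Phi=\frac{v_\theta}{r},\qquad J=\frac{\om_r}{r}=-\pd_3\Phi .
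\]
These are smooth functions when $v$ is smooth, and
\begin{align}
\mathcal L\G\equiv \pd_t\G+b\cdot\nab\G-\Delta\G+\frac2r\pd_r\G&=0,\label{eqG}\\
\pd_t\Om+b\cdot\nab\Om-\Delta\Om-\frac2r\pd_r\Om&=\pd_3\Phi^2=-2\Phi J.\label{eqOm}
\end{align}
By the maximum principle, $|\G|$ never exceeds its initial supremum. This bound is invariant under the scaling of \eqref{NS}.

Solutions without swirl are smooth for all time, by Ladyzhenskaya \cite{L} and Ukhovskii and Yudovich \cite{UY}. With swirl the problem is open. The bound $|v|\le C/r$ excludes blow up, by Chen, Strain, Tsai and Yau \cite{CSTY}, Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}, and Seregin and \v Sver\'ak \cite{SS}. Critical bounds on $b$ were weakened by a double logarithm in \cite{Pan}, \cite{Se1} and \cite{CTZ}, and Zhang \cite{Z2} proved that $v_r\ge -C/\sqrt{T-t}$ is enough.

A second line of work restricts only the swirl. Chen, Fang and Zhang \cite{CFZ} proved regularity when $\G$ is H\"older continuous at the axis. Zhang \cite{Z1} obtained a small form boundedness condition, which covers
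\begin{equation}\label{logk}
|\G|\le c\,|\ln r|^{-k}\quad\text{near the axis}
\end{equation}
for $k>2$. The exponent was lowered to $2$ by Lei and Zhang \cite{LZ3}, to $3/2$ by Wei \cite{W}, and to $5/4$, for small $c$, by Palasek \cite{Pal}; see also \cite{Zh}.

We have not been able to remove the logarithm from \eqref{logk}, and this paper does not settle the regularity problem. It gives conditions of two other kinds, which apply to swirl of any size. The first kind concerns only signs and angles. The second is a size condition on the swirl which is supercritical.

Throughout, $v_0\in H^2(\R^3)$ is axially symmetric and divergence free, with
\[
0<M\equiv\|rv_{0,\theta}\|_\infty<\infty,
\]
and $v$ is the strong solution on its maximal interval $[0,T)$. It agrees there with every Leray-Hopf solution having the same data. It is smooth and belongs to $C((0,T);H^m)$ for all $m$, and $|\G|\le M$.

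\begin{definition}
Let $T<\infty$ and $P_\rho(x_0)=B(x_0,\rho)\times(T-\rho^2,T)$. We say $x_0$ is a singular point if $v$ is unbounded in $P_\rho(x_0)$ for every small $\rho>0$. Otherwise $x_0$ is a regular point.
\end{definition}

Our main result describes the flow near an arbitrary singular point.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. Suppose $x_0$ is a singular point and $0<\rho<\sqrt T$.

(a) The cylinder $P_\rho(x_0)$ contains two points $(x,t)$ and $(x+he_3,t)$, with $h>0$, such that
\[
\om_\theta(x,t)>0>\om_\theta(x+he_3,t).
\]

(b) The cylinder $P_\rho(x_0)$ contains points at which $R=r^2|\om|$ is arbitrarily large, $v\ne0$, and
\begin{equation}\label{angles}
\frac{|\om_r|+|\om_3|}{|\om|}+\frac{|v_\theta|}{|v|}\le CM\sqrt{\frac{\ln R}{R}}.
\end{equation}
\end{theorem}

Since $|v\cdot\om|\le|v_\theta||\om|+|v|(|\om_r|+|\om_3|)$, the next statement follows at once.

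\begin{corollary}\label{cor}
The point $x_0$ is regular if one of the following holds in some $P_\rho(x_0)$.

(i) $\om_\theta\ge0$; or $\om_\theta\le0$; or $(x_3-\zeta(r,t))\,\om_\theta\ge0$ for some function $\zeta$.

(ii) There are $K,\e>0$ such that, at each point where $R=r^2|\om|\ge K$, at least one of these inequalities is true:
\[
|\om_r|+|\om_3|\ge R^{-\frac12+\e}|\om|,\qquad
|v_\theta|\ge R^{-\frac12+\e}|v|,\qquad
|v\cdot\om|\ge R^{-\frac12+\e}|v||\om|.
\]
\end{corollary}

\begin{remark}\rm
A vortex ring with $\om_\theta>0$ moves upward, so (a) is the sign pattern of two rings approaching each other. The opposite pattern, $x_3\om_\theta\ge0$, is that of a tornado which draws fluid in along a plane and expels it along the axis. By (i), such a flow cannot blow up as long as it keeps this pattern, however strong its swirl.
\end{remark}

\begin{remark}\rm
Conditions on the direction of vorticity go back to Constantin and Fefferman \cite{CF}. The closest one to ours is due to Lei, Ren and Tian \cite{LRT}. Without assuming symmetry, they prove regularity if large vorticity lies inside a fixed double cone. In the axially symmetric class, (ii) only asks it to stay outside a cone around $\pm e_\theta$, whose opening may shrink polynomially. Similarly, nearly parallel $v$ and $\om$ are considered in \cite{FG}, while (ii) allows any angle away from $\pi/2$.

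Part (b) is related to \cite{LZ2}, which describes the velocity near maximum points of $r|v|$. It is also related to the swirl free Euler limits in \cite{Se2} and \cite{CIV}, which are obtained under assumptions on the scale of the blow up. No such assumption is made here.
\end{remark}

The second theorem shows that the swirl must nevertheless grow faster than scaling predicts. For $t$ close to $T<\infty$, write
\[
\tau=T-t,\qquad L(t)=\ln\ln\frac1\tau .
\]

\begin{theorem}\label{thm2}
Let $2<q<3$. If $T<\infty$, then neither of the following bounds can hold for all $t$ close to $T$, for any constant $K$:
\begin{align}
\Big\|\frac{v_\theta}{r}(t)\Big\|_{2q}&\le K\,\tau^{-1+\frac{3}{4q}}\,L(t)^\beta,
&&0\le\beta<\frac{3-q}{4q};\label{hypa}\\
\Big\|\pd_3\frac{v_\theta}{r}(t)\Big\|_{q}&\le K\,\tau^{-\frac32+\frac{3}{2q}}\,L(t)^\beta,
&&0\le\beta<\frac{(3-q)(3q-5)}{6q(q-1)}.\label{hypb}
\end{align}
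\end{theorem}

\begin{remark}\rm
Both bounds are scaling invariant for $\beta=0$ and supercritical for $\beta>0$. The conditions on the swirl quoted above are subcritical or critical, and the supercritical conditions of \cite{Pan}, \cite{Se1}, \cite{CTZ} restrict the meridional velocity. Condition \eqref{hypb} involves only the radial vorticity.
\end{remark}

We will use the following known facts.

\smallskip
(F1) The set of singular points is closed and has one dimensional Hausdorff measure zero \cite{CKN}. By symmetry it lies on the axis. Near a regular point, all spatial derivatives of $v$ are bounded up to time $T$ \cite{S}.

(F2) If $x_0$ is on the axis and $r|v|$ is bounded in some $P_\rho(x_0)$, then $x_0$ is regular \cite{SS}.

(F3) If $|\G|\le|\ln r|^{-3/2}$ for all sufficiently small $r$, uniformly in $x_3$ and in $t\in[t_0,T)$ for some $t_0<T$, then $T=\infty$ \cite{W}.

(F4) $\|\nab(v_r/r)\|_q\le C_q\|\Om\|_q$ for $1<q<\infty$ \cite{MZ}, \cite{CFZ}.
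\smallskip

The theorems are proven in Sections 2 and 3. Below, $C$ and $c$ are absolute positive constants, which in Section 3 may depend on $q$ and $\beta$. Constants depending on the solution, but not on $t$, are denoted by $S$. All may change from line to line.

Here is the idea. At a singular point, the scaling invariant quantity $N=\sup r^2|\om_\theta|$ is unbounded. A scalar carried by such a flow cannot vary on a scale much shorter than $rN^{-1/2}$, because of diffusion. Since $\G$ is bounded, the vorticity of the swirl is then only of order $N^{1/2}r^{-2}$, up to a logarithm. This gives (b). For (a), the source in \eqref{eqOm} is the vertical derivative of a nonnegative function. Hence it can increase $\int|\Om|\,dx$ only where $\Om$ passes from positive to negative as $x_3$ increases. In Theorem \ref{thm2}, the meridional flow controls the thickness of the swirling core, and that thickness enters the estimate of $\Om$ with a power less than one. Both sections rest on such sublinear inequalities, and this is why no smallness is needed.

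\section{Proof of Theorem \ref{thm1}}

Steps 1 to 5 prove (b). Step 6 proves (a).

\medskip
{\it Step 1. Localization and a bound on the velocity.}

By (F1), $x_0$ is on the axis, and we may take $x_0=0$. Again by (F1), there is $l>0$ such that the closure of
\[
D=\{r<l,\ |x_3|<l\}
\]
lies in $B(0,\rho)$ and $\pd D$ has no singular point. Choose an open cylinder $D'$, with closure in $D$, containing all singular points of $D$. Let $\chi$ be a smooth axially symmetric function, supported in $D$, with $0\le\chi\le1$ and $\chi=1$ on $D'$. Fix $t_0\in(T-\rho^2,T)$. Then $v$, $\nab v$ and $\nab^2v$ are bounded on $(\overline D\setminus D')\times[t_0,T)$, and so are $\Om$ and $\Phi$. Define
\[
N(t)=\max_{\overline D\times[t_0,t]}r^2|\om_\theta| .
\]

From $\Div b=0$ and $\curl b=\om_\theta e_\theta$, we obtain
\[
-\Delta(\chi b)=\curl(\chi\om_\theta e_\theta)+h .
\]
Here $h$ is supported in the support of $\nab\chi$, and is bounded uniformly in $t\in[t_0,T)$. Therefore, for $x\in D'$,
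\begin{equation}\label{BS}
\Big|\,b(x)-\int \mathcal K(x-x')\times(\chi\om_\theta e_\theta)(x')\,dx'\Big|\le S,
\qquad \mathcal K(x)=-\frac{x}{4\pi|x|^3}.
\end{equation}
We claim that
\begin{equation}\label{bN}
|b(x,t)|\le \frac{CN(t)}{r}+S\qquad\text{in } D'.
\end{equation}
We have $|\chi\om_\theta(x')|\le N/r'^2$, where $r'=r(x')$. By scaling, it is enough to bound the integral in \eqref{BS} by $CN$ when $r(x)=1$. The region $r'\ge1/2$ contributes at most
\[
CN\int_{r'\ge1/2}\frac{dx'}{|x-x'|^2\,r'^2}\le CN .
\]
In the region $r'<1/2$, we may subtract $\mathcal K(x-x_3'e_3)$ from the kernel, because $e_\theta$ has mean zero on circles. The difference is at most $Cr'(1+|x_3-x_3'|)^{-3}$, so this region also contributes at most $CN$. This proves \eqref{bN}.

If $N$ were bounded, then \eqref{bN}, $|\G|\le M$ and (F2) would make $0$ a regular point. Hence
\[
N(t)\to\infty\qquad\text{as } t\to T .
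\]

\medskip
{\it Step 2. Rescaling at a maximum point.}

Choose $(y_k,t_k)\in\overline D\times[t_0,T)$ such that
\[
r_k^2|\om_\theta(y_k,t_k)|=N(t_k)\to\infty,\qquad r_k=r(y_k).
\]
Then $t_k\to T$. By (F1), the distance from $y_k$ to the singular points of $D$ tends to zero, so $r_k\to0$. For large $k$,
\[
B(y_k,r_k/2)\times[t_k-r_k^2,t_k]\subset D'\times[t_0,T).
\]
Fix such a $k$, write $N=N(t_k)$, and replace $v$ by $r_kv(r_kx,t_k+r_k^2t)$. This does not change the values of $\G$, of $r^2|\om|$, of the ratios in \eqref{angles}, or of integrals of $|\om_\theta|\,dr\,dx_3$. The maximum point becomes $(y,0)$ with $r(y)=1$.

Let $Q_s=B(y,s)\times[-s^2,0]$. We take $k$ so large that $N\ge M^4$, that $N$ exceeds any absolute constant needed below, and that $r_kS\le1$ in \eqref{bN}. Then
\begin{equation}\label{start}
|\G|\le M,\qquad |b|+|\om_\theta|+|\Om|\le CN\quad\text{in }Q_{0.5},\qquad |\Om(y,0)|=N .
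\end{equation}
Both $f=\G$ and $f=\Om$ solve an equation
\begin{equation}\label{scalar}
\mathcal Pf\equiv\pd_tf-\Delta f+a\cdot\nab f=g,\qquad a=b\pm\frac2re_r,\qquad |a|\le CN .
\end{equation}
The right side is $g=0$ for $\G$, and $g=r^{-4}\pd_3\G^2$ for $\Om$.

\medskip
{\it Step 3. Rough derivative bounds.}

The interior $W^{2,1}_p$ estimate, applied on parabolic cylinders of radius $c/N$, shows that solutions of \eqref{scalar} satisfy
\begin{equation}\label{interior}
|\nab f|\le C\big(N\sup|f|+N^{-1}\sup|g|\big),
\end{equation}
with the suprema taken over a slightly larger cylinder. Taking $f=\G$ and then $f=\Om$, we get
\[
|\nab\G|\le CMN\ \text{ in }Q_{0.45},\qquad |\nab\Om|\le CN^2\ \text{ in }Q_{0.4}.
\]
Next, split the singular integral which expresses $\nab b$ through $\curl b$ at distance $1/N$, as in \cite{BKM}. With suprema over $B(y,0.4)$ at a fixed time, this gives in $B(y,0.35)$
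\[
|\nab b|\le C\big(\sup|b|+\ln N\,\sup|\om_\theta|+N^{-1}\sup|\nab(\om_\theta e_\theta)|\big).
\]
Consequently
\begin{equation}\label{Lip}
|a|+|\nab a|\le CA\quad\text{in }Q_{0.35},\qquad A\equiv N\ln N .
\end{equation}
Finally, apply \eqref{interior} to $f=\pd_i\G$, for which $g=-\pd_ia\cdot\nab\G$. This yields $|\nab^2\G|\le CMN^2$ in $Q_{0.3}$. Thus the source $g$ in the equation for $\Om$ obeys
\begin{equation}\label{gbound}
|g|\le CM^2N,\qquad|\nab g|\le CM^2N^2\qquad\text{in }Q_{0.3}.
\end{equation}

\medskip
{\it Step 4. Improved gradient bounds.}

We now use Bernstein's method to replace the factor $N$ in \eqref{interior} by $\sqrt A$. Let $Q=B(y,0.3)\times[-1/A,0]$, which lies in $Q_{0.3}$. Take a cutoff function $0\le\eta\le1$ which vanishes on the parabolic boundary of $Q$, equals $1$ on $B(y,0.2)\times\{0\}$, and satisfies
\[
|\nab\eta|+|\nab^2\eta|\le C,\qquad|\pd_t\eta|\le CA .
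\]
For a solution of \eqref{scalar}, the bound \eqref{Lip} gives
\begin{align*}
\mathcal P(\eta^2|\nab f|^2)
&\le-2\eta^2|\nab^2f|^2+8\eta|\nab\eta||\nab f||\nab^2f|+CA|\nab f|^2+2|\nab f||\nab g|\\
&\le C_1A|\nab f|^2+A^{-1}|\nab g|^2 .
\end{align*}
Since $\mathcal Pf^2=-2|\nab f|^2+2fg$, it follows that
\[
\mathcal P\big(\eta^2|\nab f|^2+C_1Af^2\big)\le A^{-1}|\nab g|^2+2C_1A|f||g| .
\]
The time length of $Q$ is $1/A$. So the maximum principle shows that, on $B(y,0.2)\times\{0\}$,
\[
|\nab f|^2\le C\Big(A\sup_Qf^2+A^{-2}\sup_Q|\nab g|^2+\sup_Q|f|\,\sup_Q|g|\Big).
\]
Using \eqref{start}, \eqref{gbound} and $M^4\le N$, we conclude that
\begin{equation}\label{sharp}
|\nab\G|\le CM\sqrt A,\qquad|\nab\Om|\le CN\sqrt A\qquad\text{on }B(y,0.2)\times\{0\}.
\end{equation}

\medskip
{\it Step 5. Proof of (b).}

Let $\mathcal D$ be the disc with center $y$ and radius $s=cA^{-1/2}$ in the meridian half plane through $y$. If $c$ is small, then \eqref{start} and \eqref{sharp} show that, at time $0$, the function $\om_\theta$ has one sign on $\overline{\mathcal D}$ and
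\begin{equation}\label{disc}
N/2\le|\om_\theta|\le2N\qquad\text{on }\overline{\mathcal D}.
\end{equation}
By Stokes' theorem, the circulation of $b$ around $\pd\mathcal D$ has absolute value at least $\pi s^2N/2$. Hence there is $x\in\pd\mathcal D$ with
\[
|b(x,0)|\ge \frac{sN}4\ge c\sqrt{\frac N{\ln N}} .
\]
At this point $|v_\theta|\le2M$, and by \eqref{sharp},
\[
|\om_r|+|\om_3|\le C|\nab\G|\le CM\sqrt{N\ln N}.
\]
Since $M\le N^{1/4}$, the number $R=r^2|\om(x,0)|$ lies between $cN$ and $CN$. Now \eqref{angles} follows from the last three displays. In the original variables this point belongs to $D'\times[t_0,T)\subset P_\rho(0)$. Letting $k\to\infty$ proves (b).

\medskip
{\it Step 6. Proof of (a).}

Suppose (a) is false. Then for each $r<l$ and $t\in[t_0,T)$ there is $\zeta=\zeta(r,t)\in[-l,l]$ such that
\begin{equation}\label{sign}
(x_3-\zeta)\,\Om(r,x_3,t)\ge0\qquad\text{for }|x_3|<l .
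\end{equation}

{\it Step 6.1.} We first show, in the original variables, that
\begin{equation}\label{circ}
\sup_{t_0\le t<T}\iint\chi|\om_\theta|\,dr\,dx_3=\frac1{2\pi}\sup_{t_0\le t<T}\int\chi|\Om|\,dx<\infty .
\end{equation}
Let $\phi(\Om)=\sqrt{\Om^2+\e^2}$. Multiply \eqref{eqOm} by $\chi\phi'(\Om)$ and integrate. The term containing $\phi''$ and the boundary term on the axis have the good sign, so
\[
\frac d{dt}\int\chi\phi(\Om)\,dx\le\int\phi(\Om)\Big(b\cdot\nab\chi+\Delta\chi-\frac2r\pd_r\chi\Big)dx+\int\chi\phi'(\Om)\,\pd_3\Phi^2\,dx .
\]
The first integral on the right is bounded, by the choice of $\chi$. Integrating in time and letting $\e\to0$, we find
\[
\int\chi|\Om(t)|\,dx\le S+\int_{t_0}^t\!\int\chi\,\sgn(\Om)\,\pd_3\Phi^2\,dx\,dt' .
\]
Almost everywhere on the space-time set $\{\Om=0\}$, the first and second derivatives of $\Om$ vanish, and then $\pd_3\Phi^2=0$ by \eqref{eqOm}. By \eqref{sign}, on almost every vertical line we may therefore replace $\sgn(\Om)$ by $\sgn(x_3-\zeta)$. On such a line,
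\begin{align*}
\int\chi\,\sgn(x_3-\zeta)\,\pd_3\Phi^2\,dx_3
&=-2\,(\chi\Phi^2)\big|_{x_3=\zeta}-\int\sgn(x_3-\zeta)\,\Phi^2\,\pd_3\chi\,dx_3\\
&\le\int\Phi^2|\pd_3\chi|\,dx_3 .
\end{align*}
Since $\Phi$ is bounded on the support of $\nab\chi$, this proves \eqref{circ}.

\smallskip
{\it Step 6.2.} It remains to show that \eqref{circ} is incompatible with $N\to\infty$. A global bound of this type could be handled by \cite{LZ1}. We give a local argument based on Nash's inequality, which was used for swirl free flows in \cite{GS}. We return to the rescaled variables of Step 2. The constants $S$ do not depend on $k$.

Let $d$ be the distance between $(r,x_3)$ and $(r',x_3')$ in the half plane. Integration in the angle gives
\[
\int_0^{2\pi}\frac{r'\,d\theta'}{|x-x'|^2}=\frac{2\pi r'}{d\sqrt{(r+r')^2+(x_3-x_3')^2}}\le\frac{2\pi}d .
\]
Insert this into \eqref{BS}. Use \eqref{start} where $d\le N^{-1/2}$, and \eqref{circ} where $d>N^{-1/2}$. We obtain
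\[
|b|\le S\sqrt N\qquad\text{in }Q_{0.3}.
\]

Let $\xi=\xi(r,x_3)$ be a cutoff function, equal to $1$ within distance $0.1$ of $y$ in the half plane and supported within distance $0.2$. By symmetry, the bounds on $Q_{0.3}$ hold on the whole torus $\Sigma=\operatorname{supp}\xi$, for $-0.09\le t\le0$. In particular, \eqref{start} and \eqref{circ} give
\[
\int_\Sigma|\Om|\,dx\le S,\qquad\int_\Sigma\Om^2\,dx\le SN .
\]
Put $E(t)=\int\xi^2\Om^2dx$. Multiply \eqref{eqOm} by $\xi^2\Om$, and integrate by parts in all terms, including the source. As $b-2e_r/r$ is divergence free on $\Sigma$, we get
\[
E'+\int|\nab(\xi\Om)|^2dx\le C\big(1+\sup_\Sigma|b|\big)\int_\Sigma\Om^2dx+C\int_\Sigma\Phi^4dx\le SN^{3/2}.
\]
On $\Sigma$ the measure $dx$ is comparable to $dr\,dx_3$. So the two dimensional Nash inequality gives $E^2\le S\int|\nab(\xi\Om)|^2dx$, and
\[
E'\le-S^{-1}E^2+SN^{3/2}\qquad\text{on }[-0.09,0].
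\]
This implies $E(0)\le SN^{3/4}$. On the other hand, \eqref{disc} shows that
\[
E(0)\ge cN^2s^2\ge \frac{cN}{\ln N}.
\]
These bounds contradict each other for large $k$. Part (a) is proven. \qed

\section{Proof of Theorem \ref{thm2}}

Suppose $T<\infty$ and that \eqref{hypa} or \eqref{hypb} holds on $[t_0,T)$. We may assume $t_0>0$ and $T-t_0\le e^{-e}$, so that $L\ge1$. Put
\[
\alpha=2-\frac3q\in\Big(\frac12,1\Big).
\]
We will compare $\G$ with functions $G=G(r,t)$, in the spirit of \cite{Z2}. For such functions,
\[
\mathcal LG=\pd_tG-\pd_r^2G+\Big(v_r+\frac1r\Big)\pd_rG .
\]
On compact subintervals of $[t_0,T)$, the function $\G$ is bounded, vanishes on the axis, and tends to zero as $|x_3|\to\infty$ with $r$ bounded. Each comparison function below is nonnegative, and is either used for bounded $r$ or tends to infinity with $r$. Hence the usual comparison principle applies.

\medskip
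{\it Step 1. A pointwise bound on $v_r$.}

Let $U=v_r/r$ and $q^*=3q/(3-q)$. By (F4) and the Sobolev inequality,
\[
\|U\|_{q^*}+\|\nab U\|_q\le C\|\Om\|_q .
\]
Since $q>2$, we may apply Morrey's inequality on the disc of radius $r/2$ around $(r,x_3)$ in the half plane. There $dx$ is comparable to $r\,dr\,dx_3$, so
\[
|U(r,x_3)|\le C\big(r^{-3/q^*}\|U\|_{q^*}+r^{1-3/q}\|\nab U\|_q\big)\le C_2\,r^{\alpha-1}\|\Om\|_q .
\]
Define the nondecreasing function
\[
\Lambda(t)=\Lambda_0+C_2\sup_{t_0\le t'\le t}(T-t')^{\frac{1+\alpha}2}\|\Om(t')\|_q ,
\]
where the constant $\Lambda_0\ge1$ is fixed in Step 2. Then, for any $t_1\in[t_0,T)$,
\begin{equation}\label{vr}
|v_r(x,t)|\le\Lambda(t_1)\,\tau^{-\frac{1+\alpha}2}\,r^\alpha,\qquad t_0\le t\le t_1 .
\end{equation}

\medskip
{\it Step 2. Growth of $\Lambda$.}

We show that
\begin{equation}\label{Lam}
\Lambda(t)\le S\,L(t)^\gamma\qquad\text{for some }\gamma<\frac{1-\alpha}2=\frac{3-q}{2q}.
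\end{equation}
Multiply \eqref{eqOm} by $|\Om|^{q-2}\Om$ and drop the favorable term on the axis. This gives
\begin{equation}\label{Lq}
\frac1q\frac d{dt}\|\Om\|_q^q+(q-1)\int|\Om|^{q-2}|\nab\Om|^2dx\le\int|\Om|^{q-2}\Om\,\pd_3\Phi^2\,dx .
\end{equation}

{\it Step 2.1.} Assume \eqref{hypa}, and take $\Lambda_0=1$. After integration by parts and absorption, the right side of \eqref{Lq} is replaced by $C\int|\Om|^{q-2}\Phi^4dx$. Thus
\[
\frac d{dt}\|\Om\|_q^2\le C\|\Phi\|_{2q}^4\le S\,\tau^{-2-\alpha}L^{4\beta}.
\]
Integration yields \eqref{Lam} with $\gamma=2\beta$.

\smallskip
{\it Step 2.2.} Assume \eqref{hypb}. Fix $t_1$, and for $t_0\le t\le t_1$ set
\[
\delta(t)=\Lambda(t_1)^{-\frac1{1+\alpha}}\sqrt\tau .
\]
By \eqref{vr}, we have $v_r+1/r\ge0$ for $r\le\delta(t)$. Since $\delta$ decreases, $G=Mr/\delta(t)$ satisfies $\mathcal LG\ge0$ in that region. Also $G=M$ on $r=\delta(t)$. Choose $\Lambda_0$, independently of $t_1$, so large that $\|v(t_0)\|_\infty\le M/\delta(t_0)$. Then comparison gives $|\G|\le M\min\{r/\delta,1\}$, that is,
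\[
|\Phi|\le\overline\Phi\equiv M\min\Big\{\frac1{r\delta},\frac1{r^2}\Big\}.
\]

Let $2<n<q$, and let $n',q'$ be the conjugate exponents, so that $1<q'<n'<2$. Then
\[
\|\overline\Phi\|_{L^{n'}(\R^2)}\le C_nM\delta^{-2/n}.
\]
Put $w=|\Om|^{q/2}$ and $\sigma=n'/q'>1$. On each horizontal plane, use H\"older's inequality and the two dimensional inequality
\[
\|w\|_{2\sigma'}\le C_n\|w\|_2^{1/\sigma'}\|\nab w\|_2^{1/\sigma}.
\]
After integrating in $x_3$, we see that the right side of \eqref{Lq} is at most
\[
2\|J\|_q\Big(\int\overline\Phi^{\,q'}w^2dx\Big)^{1/q'}\le C_nM\|J\|_q\,\delta^{-2/n}\,\|\Om\|_q^{\frac qn-1}\,\|\nab w\|_2^{2/n'}.
\]
The second term in \eqref{Lq} is a constant multiple of $\|\nab w\|_2^2$. By Young's inequality and \eqref{hypb},
\[
\frac d{dt}\|\Om\|_q^n\le C_nM^n\|J\|_q^n\,\delta^{-2}\le S\,L(t_1)^{n\beta}\,\Lambda(t_1)^{\frac2{1+\alpha}}\,\tau^{-1-\frac{n(1+\alpha)}2}.
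\]
Integrate in time and take the supremum over $[t_0,t_1]$. We arrive at
\[
\Lambda(t_1)^n\le S+S\,L(t_1)^{n\beta}\,\Lambda(t_1)^{\frac2{1+\alpha}} .
\]
Since $\Lambda(t_1)$ is finite and $2/(1+\alpha)<n$, this gives $\Lambda\le SL^\gamma$ with
\[
\gamma=\frac{n\beta}{n-\frac{2}{1+\alpha}}\ \longrightarrow\ \frac{3(q-1)}{3q-5}\,\beta\qquad\text{as }n\to q .
\]
The limit is less than $(3-q)/(2q)$ by the restriction on $\beta$. Taking $n$ close to $q$ proves \eqref{Lam}.

\medskip
{\it Step 3. Decay of $\G$ at the parabolic scale.}

Fix $t_1$, write $\Lambda=\Lambda(t_1)$, and put
\[
H=1+(4\Lambda)^{\frac1{1-\alpha}},\qquad\mu=e^{-8H^2},\qquad F(z)=1-e^{-Hz}+\mu z .
\]
Note that $\Lambda z^\alpha\le z/4+H-1$ for all $z\ge0$. Let $z=r/\sqrt\tau$ and $G=\tau^\mu F(z)$. Since $F'>0$, the bound \eqref{vr} gives on $[t_0,t_1]$
\begin{align*}
\tau^{1-\mu}\mathcal LG&\ge-F''+\Big(\frac z2-\Lambda z^\alpha\Big)F'-\mu F\\
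&\ge-F''+\Big(\frac z4-H+1\Big)F'-\mu F\\
&\ge He^{-Hz}+\mu\Big(\frac z4-H+1\Big)-\mu(1+\mu z).
\end{align*}
For $z\le8H$ we have $He^{-Hz}\ge\mu H$. For $z\ge8H$ we have $z/4-H\ge z/8$. As $\mu\le1/8$, we find $\mathcal LG\ge0$ in both cases.

At time $t_0$, we have $G\ge(T-t_0)(1-e^{-z})$ and $|\G|\le S\min\{r,1\}$. So $|\G|\le SG$ at $t_0$, with $S$ independent of $t_1$. By comparison, the same holds at $t_1$. Renaming $t_1$ as $t$, we have proven
\begin{equation}\label{decay}
|\G(x,t)|\le S\,\tau^{\mu(t)}\min\Big\{1+\frac r{\sqrt\tau},\ \frac{H(t)\,r}{\sqrt\tau}\Big\},\qquad t_0\le t<T .
\end{equation}
By \eqref{Lam}, $H(t)^2=o(L(t))$ as $t\to T$. Hence, for $t$ close to $T$,
\begin{equation}\label{mu}
\mu(t)\ge|\ln\tau|^{-1/2},\qquad\tau^{\mu(t)}\le e^{-|\ln\tau|^{1/2}} .
\end{equation}

\medskip
{\it Step 4. Conclusion of the proof.}

Let $\rho$ be small. We estimate $\G$ on the cylinder $r=\rho$ in three ranges of time.

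If $\tau\ge\rho$, then $H(t)\le SL(t)\le S|\ln\rho|$, and \eqref{decay} gives $|\G|\le S\rho^{1/2}|\ln\rho|$.

If $\rho^2\le\tau\le\rho$, then \eqref{decay} and \eqref{mu} give $|\G|\le Se^{-|\ln\rho|^{1/2}}$.

For $\tau\le\rho^2$, we start from $t_*=T-\rho^2$. By \eqref{decay} and \eqref{mu},
\[
|\G(x,t_*)|\le Se^{-|\ln\rho|^{1/2}}\Big(1+\frac r\rho\Big)\qquad\text{for all }x .
\]
Define
\[
G=\Big(1+\frac r\rho\Big)\exp\int_{t_*}^t\lambda(t')\,dt',\qquad\lambda(t)=\Lambda(t)\,\tau^{-\frac{1+\alpha}2}\rho^{\alpha-1}.
\]
By \eqref{vr}, $|v_r|/\rho\le\lambda\,(r/\rho)^\alpha\le\lambda\,(1+r/\rho)$. Therefore $\mathcal LG\ge0$. Now use $\Lambda\le SL$ and substitute $\tau=\rho^2s$. Since $\alpha<1$,
\[
\int_{t_*}^T\lambda\,dt\le S\int_0^1\Big(\ln\ln\frac1{\rho^2}+\ln\frac1s\Big)s^{-\frac{1+\alpha}2}\,ds\le S\ln|\ln\rho| .
\]
Comparison then gives $|\G|\le S|\ln\rho|^Se^{-|\ln\rho|^{1/2}}$ on $r=\rho$, for $t_*\le t<T$.

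In all three ranges, $|\G|\le|\ln\rho|^{-3/2}$ on $r=\rho$ once $\rho$ is small enough, uniformly in $x_3$ and $t\in[t_0,T)$. By (F3), $T=\infty$. This contradiction proves the theorem. \qed

\end{document}
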